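# Sharp local time estimates and the optimal Tanaka formula for typical price paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perkowski and Prömel proved that the discrete local times of a typical price path converge uniformly along dyadic Lebesgue partitions and have bounded $p$-variation for $p>2$. We prove the endpoint version of this theorem, with optimal rates, simultaneously for all Lebesgue partitions. We deduce that the pathwise Tanaka formula holds for all integrands of finite $\Phi$-variation if and only if $\int_0^1\Phi(x)^{-1/2}dx<\infty$. We also treat general stopping-time partitions with oscillation $h$ and tick size $\delta$, and show that $h\log(1/\delta)\to0$ is the exact condition guaranteeing uniform convergence.

## 1. Setting and results

### 1.1 Notation

Let $S$ be the coordinate process on $\Omega=C([0,\infty),\mathbb R)$. A simple strategy holds a bounded $\mathcal F_{\tau_k}$-measurable position between successive stopping times $\tau_k\uparrow\infty$. Vovk's outer measure $\overline P(A)$ is the infimum of the initial values of countable sums $W$ of nonnegative simple capital processes with $\liminf_{t\to\infty}W_t\ge 1_A$ [V]. A property holds for *typical* paths if it fails only on a $\overline P$-null set. Such a set is also null for the outer measure of [PP], and hence in every model without arbitrage of the first kind.

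For a partition $\pi=(t_k)$ of $[0,\infty)$, put
$$R^\pi_t(g)=\sum_k g(S_{t_k})(S_{t_{k+1}\wedge t}-S_{t_k\wedge t}),\qquad Z^\pi_t(u)=R^\pi_t(1_{(-\infty,u)}).$$
The discrete local time of [PP] is
$$L^\pi_t(u)=Z^\pi_t(u)+\beta_t(u),\qquad \beta_t(u)=(u-S_t)^+-(u-S_0)^+ .$$
Equivalently, each step from $x=S_{t_k\wedge t}$ to $y=S_{t_{k+1}\wedge t}$ contributes $|y-u|$ if $u\in(x\wedge y,x\vee y]$, and $0$ otherwise. The function $\beta_t$ is 1-Lipschitz.

A *grid* is a locally finite set $G\subset\mathbb R$, unbounded in both directions, whose mesh (the supremum of its gaps) is at most 1. Its Lebesgue partition is given by $t_0=0$ and $t_{k+1}=\inf\{t>t_k:S_t\in G\setminus\{S_{t_k}\}\}$. We write $R^G,Z^G,L^G$ for the associated objects.

Given a horizon $T$, let $\|x\|=\sup_{t\le T}|x_t|$. For a field $F=F_t(u)$ and points $u_0<\dots<u_n$, let $\Delta_i=\|F(u_i)-F(u_{i-1})\|$. Taking suprema over all such points, define
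$$N_\lambda(F)=\sup\#\{i:\Delta_i>\lambda\},\quad V_\Phi(F)=\sup\sum_i\Phi(\Delta_i),\quad \|F\|_{p\text{-var}}=\sup\Big(\sum_i\Delta_i^p\Big)^{1/p}.$$
The supremum over time is inside the sum, which is stronger than in [PP]. We use the same notation for functions of $u$ alone. Taylor's function is
$$\psi(x)=x^2/\log\log(e^e+1/x).$$

### 1.2 Previous results

For typical paths and the grids $2^{-n}\mathbb Z$, the main theorem of [PP] gives uniform convergence at rate $2^{-n\alpha}$ to an $\alpha$-Hölder limit for each $\alpha<1/2$. It also gives uniformly bounded $p$-variation for each $p>2$. Consequently the Riemann sums converge for right-continuous integrands of finite $q$-variation, $q<2$. This is a pathwise form of a formula of Feng and Zhao [FZ].

The strongest related results I know are the following.

* Chacon, Le Jan, Perkins and Taylor [CLPT] and Lemieux [Le] obtained convergence along arbitrary Lebesgue partitions outside a single null set, in a probabilistic setting.
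* For Brownian motion, Khoshnevisan [K] proved that the uniform error of the crossing approximation has exact order $\sqrt{h\log(1/h)}$. Ohashi and Simas [OS] proved moment versions, and $p$-variation bounds for dyadic grids and $p>2$.
* The endpoint Besov and Besov–Orlicz regularity of Brownian local time itself is known [BR, B]. These results concern the limit and not its discrete approximations.
* For general stopping-time partitions of continuous semimartingales, Davis, Obłój and Siorpaes [DOS] proved convergence in an $L^p$ sense in the level, but not uniform convergence.

Later work extends pathwise Tanaka formulas in other directions, to càdlàg paths [LOPS] and to multidimensional Sobolev functions [AC].

### 1.3 New results

**Theorem A.** For typical paths there is a jointly continuous $L$ with the following property. For every $T$ there is $C=C(\omega,T)$ such that, for **every** grid $G$, with mesh $h$, and every $\lambda>0$,
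$$N_\lambda(L^G-L)\le C\lambda^{-2}\exp\Big(-\frac{\lambda^2}{Ch}\Big).\tag{1}$$
Moreover, with constants independent of $G$:

(a) $\sup_u\|L^G(u)-L(u)\|\le C\sqrt{h\log(e/h)}$, and $\|L^G-L\|_{p\text{-var}}\le C_p\,h^{1/2-1/p}$ for $p>2$.

(b) $\|L(u)-L(v)\|\le C\sqrt{|u-v|\log(e/|u-v|)}$ for $0<|u-v|\le1$.

(c) Both $F=L^G$ and $F=L$ satisfy $\sup_\lambda\lambda^2N_\lambda(F)\le C$ and $V_\psi(F)\le C$.

(d) If the path is nonconstant on $[0,t]$, then $\liminf_{\lambda\downarrow0}\lambda^2N_\lambda(L_t)>0$. Also $\|L_t^G-L_t\|_{p\text{-var}}\ge c\,h^{1/2-1/p}$ for some $c>0$, when $G=S_0+h\mathbb Z$ and $h=2^{-n}$ is small.

**Theorem B.** The following statements hold outside the same null set.

(a) If $g:\mathbb R\to\mathbb R$ satisfies $\int_0^\infty\sqrt{N_\lambda(g)}\,d\lambda<\infty$, then $R^G_t(g)$ converges to a limit $R_t(g)$ as the mesh tends to 0, locally uniformly in $t$. With a Riemann–Stieltjes integral on the right,
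$$\int_{S_0}^{S_t}g(u)\,du=R_t(g)-\int_{\mathbb R}g(u)\,d_uL_t(u).\tag{2}$$

(b) For $1<q<2$ we have $\|R^G(g)-R(g)\|\le C_q\,h^{1/q-1/2}\|g\|_{q\text{-var}}$. This order is optimal if the path is nonconstant on $[0,T]$.

(c) Let the path be nonconstant on $[0,t]$, and let $G_n$ be any grids with mesh tending to 0. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\Phi(0)=0$. Then $R^{G_n}_t(g)$ converges for every $g$ with $V_\Phi(g)<\infty$ **if and only if**
$$\int_0^1\frac{dx}{\sqrt{\Phi(x)}}<\infty .\tag{3}$$
If (3) holds, every such $g$ satisfies (2). If (3) fails, the sums are unbounded for some continuous such $g$.

For example, if $\Phi(x)=x^2\log^\gamma(1/x)$ near 0, condition (3) says $\gamma>2$. The null set does not depend on $G$, $g$ or $\Phi$, so these may depend on the whole path.

For $0<\delta\le h\le1$, an *$(h,\delta)$-partition* is a partition by stopping times $\tau_k$ such that $|S_t-S_{\tau_k}|\le h$ on $[\tau_k,\tau_{k+1}]$, and $S_{\tau_k}\in\delta\mathbb Z$ whenever $0<\tau_k<\infty$.

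**Theorem C.** Let $1\ge h_n\to0$ and $0<\delta_n\le\min(h_n,\frac1{n+2})$. Put $\ell_n=\log(1/\delta_n)$.

(a) Let $\pi_n$ be any $(h_n,\delta_n)$-partitions. For typical paths, every $T$, every $p>2$ and all large $n$,
$$\sup_u\|L^{\pi_n}(u)-L(u)\|\le C\sqrt{h_n\ell_n},\qquad \sup_{t\le T}\|L^{\pi_n}_t-L_t\|_{p\text{-var}}\le C_p\,h_n^{1/2-1/p}\sqrt{\ell_n}.$$

(b) If $h_n\ell_n\not\to0$, there are $(h_n,\delta_n)$-partitions $\pi_n$ such that, for typical paths, $L^{\pi_n}$ does not converge to $L$ uniformly on $[0,T]\times\mathbb R$ unless the path is constant on $[0,T]$.

(c) If $h_n\ell_n\to\infty$, the partitions in (b) satisfy, for typical paths, $\liminf_nL^{\pi_n}_t(u)=0$ for all $t$ and all $u$ in a residual subset of $\mathbb R$. The same is true of every subsequence.

Take $h_n=2^{-n}$ and $\delta_n=\exp(-4^n)$ in (c). It follows that the convergence in [DOS] cannot be upgraded to convergence at every level, even for Brownian motion and even along subsequences.

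For Brownian motion, the sup-norm rate in A(a) and the regularity of the limit at a fixed time are essentially classical. To my knowledge, estimate (1), the sharp $p$-variation rate, the endpoint bounds A(c) for the approximations, the rate B(b), the criterion B(c) and Theorem C are new even for Brownian motion.

## 2. The key estimate

Fix $T$ and let $\mathcal R=S([0,T])$. For $a<b$, let $U_t(a,b)$ be the number of upcrossings of $[a,b]$ completed by time $t$, and put $Q_t(a,b)=(b-a)U_t(a,b)$. For a compact interval $J$ meeting $\mathcal R$, define
$$\Theta(J)=3|J|+\sup\{\|Q(a,b)-Q(a',b')\|:\ a<b,\ a'<b'\text{ in }J\}.$$
Set $\Theta(J)=0$ if $J$ misses $\mathcal R$. Then $\Theta$ is increasing in $J$ and in $T$.

Let $I_{j,i}=S_0+[i2^{-j},(i+2)2^{-j}]$. Every interval of length at most $2^{-j}$ lies in some $I_{j,i}$. The key property is that, for some $C_0<\infty$,
$$\#\{i:\Theta(I_{j,i})>\lambda\}\le C_0\,2^j\exp(-2^j\lambda^2/C_0)\qquad(j\ge0,\ \lambda>0).\tag{$\star$}$$
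This is an analogue, for the whole field of crossing numbers, of Ciesielski's Besov–Orlicz estimate for Brownian paths [C].

**Lemma 1.** Let $M^1,\dots,M^N$ be pairwise orthogonal continuous local martingales starting at 0, and let $y_i,v_i>0$. Then
$$\mathbb P\big(\|M^i\|\ge y_i\text{ and }\langle M^i\rangle_T\le v_i\text{ for all }i\big)\le\prod_i2e^{-y_i^2/(2v_i)}.$$

*Proof.* Stop each $M^i$ when $|M^i|$ reaches $y_i$, and put $\mu_i=y_i/v_i$. For each of the $2^N$ choices of signs, $\exp\sum_i(\pm\mu_iM^i-\frac12\mu_i^2\langle M^i\rangle)$ is a supermartingale starting at 1. On the stated event, one of these is at least $\prod_ie^{y_i^2/(2v_i)}$ at time $T$. Apply Markov's inequality. ∎

**Proposition 2.** Brownian motion started at 0 satisfies $(\star)$ almost surely. Moreover $Q_t(a,b)\to L_t(u)$ as $a,b\to u$, where $2L$ is its usual local time.

*Proof.* We use the following standard facts [RY, Chapters VI and XI]. The field $L$ is jointly continuous, $L^*_T=\sup_uL_T(u)$ has all moments, and
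$$L_t(u)=\beta_t(u)+\int_0^t1_{\{S_s<u\}}dS_s,\qquad \int_0^tf(S_s)\,ds=2\int f(u)L_t(u)\,du.$$

**Step 1: the upcrossing strategy.** For $a\le b$, put $H^{a,b}_s=1$ if there is $r\le s$ with $S_r\le a$ and $S<b$ on $[r,s]$. Otherwise put $H_s^{a,b}=0$. Then $H^{a,b}$ is nondecreasing in both $a$ and $b$, and
$$1_{\{S<a\}}\le H^{a,b}\le1_{\{S<b\}}.$$
Let $Z(a,b)=\int H^{a,b}dS$. For $a<b$, adding up the trades gives
$$Z_t(a,b)=Q_t(a,b)+(a-S_0)^++H^{a,b}_t(S_t-a).$$
Hence
$$\|Q(a,b)-Z(a,b)-\beta(a)\|\le b-a,\qquad L(a)=Z(a,a)+\beta(a).\tag{4}$$

**Step 2: the time during which the strategy is invested.** Define
$$\rho_{a,b}(x)=\int_0^11_{\{x<a+s(b-a)\}}ds,\qquad E(a,b)=\int_0^T\big(H^{a,b}_s-\rho_{a,b}(S_s)\big)ds.$$
Then $E(a,a)=0$. For $0<\varepsilon=b-a\le4$, put
$$F_1(x)=\frac{((x-a)^+)^3}{6\varepsilon},\qquad F_0(x)=\frac{\varepsilon^2}6-\frac{((b-x)^+)^3}{6\varepsilon}.$$
These functions agree at $a$ and at $b$, the only prices at which $H=H^{a,b}$ switches. So $F_{H_s}(S_s)$ is continuous, with values in $[0,\varepsilon^2/6]$. Furthermore,
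$$F''_{H_s}(S_s)=H_s-\rho_{a,b}(S_s),\qquad |F'_{H_s}(S_s)|\le\tfrac\varepsilon2\,1_{\{a<S_s<b\}}.$$
Itô's formula between switching times gives $|E(a,b)|\le\varepsilon^2/3+2|\int_0^TF'_H(S)\,dS|$. The last integral has bracket at most $\varepsilon^3L_T^*/2$. By the Burkholder–Davis–Gundy inequality, $\mathbb E|E(a,b)|^{20}\le C\varepsilon^{30}$.

Fix an integer $K$. For each $k\ge0$, consider the $O(16^k)$ pairs
$$a,b\in4^{-k}\mathbb Z\cap[-K,K],\qquad 0\le b-a\le2^{2-k}.\tag{5}$$
Each satisfies $\mathbb P(|E(a,b)|>2^{-5k/4})\le C2^{-5k}$. By Borel–Cantelli, almost every path belongs, for some integers $K$ and $\Lambda$, to the event $A$ on which
$$\|S\|\le K-1,\qquad L^*_T\le\Lambda,\qquad |E(a,b)|\le\Lambda2^{-5k/4}\ \text{ for all }k\text{ and all pairs (5)}.$$
We work on one such event. Constants may now depend on $K$ and $\Lambda$.

**Step 3: chaining inside one interval.** Let $j\ge2$ and $I=I_{j,i}\subset[-K,K]$, with left endpoint $y$. For $k\ge j$ and $0\le r\le k$, let $\mathcal P_{k,r}$ be the set of pairs $a\le b$ in $I\cap2^{-k-r}\mathbb Z$ with $b-a\le2^{2-k}$.

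Give each $z\in\mathcal P_{k,r}$ a parent $z^-$. If $(k,r)=(j,0)$, let $z^-=(y,y)$. Otherwise round both coordinates down to $2^{1-k-r}\mathbb Z$. The result lies in $\mathcal P_{k,r-1}$ if $r\ge1$, and in $\mathcal P_{k-1,0}$ if $r=0$. In all cases, both $z$ and $z^-$ satisfy (5).

Call $M=Z(z)-Z(z^-)$ a *link of type $(k,r)$*. Its integrand takes values in $\{0,1\}$ and vanishes unless $S\in[y,y+|I|)$. Since $\rho_z-\rho_{z^-}\ge0$ has integral at most $2^{1-k-r}$, on $A$ we have
$$\langle M\rangle_T=E(z)-E(z^-)+2\int(\rho_z-\rho_{z^-})L_T\,du\le 2\Lambda2^{-5k/4}+4\Lambda2^{-k-r}\le v_{k,r},$$
where $v_{k,r}=6\Lambda2^{-k-r/4}$.

The *depth* of this link is $m=k-j+r$. There are at most $9(m+1)4^m$ links of depth $m$. For $x\ge1$, call $I$ *$x$-bad* if some link satisfies
$$\|M\|\ge(x+4(m+1))\sqrt{v_{k,r}}.$$

Suppose $I$ is not $x$-bad. The chain from a pair $z$ to $(y,y)$ contains at most one link of each type. Summing over the types gives $\|Z(z)-Z(y,y)\|\le Cx2^{-j/2}$. By (4),
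$$\|Q(a,b)-L(y)\|\le Cx2^{-j/2}\tag{6}$$
for all pairs $a<b$ in any $\mathcal P_{k,r}$.

We extend (6) to all $a<b$ in $I$ by monotonicity, an idea from [CLPT]. Choose $k\ge j$ with $2^{-k}<b-a\le2^{1-k}$. Rounding inwards and outwards to $4^{-k}\mathbb Z$ gives pairs $z^{\rm in},z^{\rm out}\in\mathcal P_{k,k}$. Their lengths differ from $b-a$ by at most $2^{1-k}(b-a)$. Since $U_t(z^{\rm out})\le U_t(a,b)\le U_t(z^{\rm in})$,
$$(1-2^{1-k})\,Q_t(z^{\rm out})\le Q_t(a,b)\le(1+2^{2-k})\,Q_t(z^{\rm in}).$$
As $L\le\Lambda$, (6) follows with a larger $C$. In particular, $\Theta(I)\le Cx2^{-j/2}$ whenever $I$ is not $x$-bad.

**Step 4: counting bad intervals.** Split the intervals $I_{j,i}\subset[-K,K]$ into two classes by the parity of $i$. The other intervals of level $j$ miss $\mathcal R$. Each class has at most $n=K2^j$ members, and links of different members of one class are orthogonal.

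Fix $N$ members of one class. Apply Lemma 1 to each choice of one link per member. The probability that $A$ occurs and all $N$ members are $x$-bad is at most
$$\Big(e^{-x^2/2}\sum_{m\ge0}18(m+1)4^me^{-8(m+1)^2}\Big)^N\le e^{-Nx^2/2}.$$
Take $x_N=\sqrt{6\log(en/N)}$. The probability that $A$ occurs and some $N$ members of the class are $x_N$-bad is at most
$$\binom nN(en/N)^{-3N}\le(en/N)^{-2N}\le(en)^{-2}.$$
The sum over $N\le n$, both classes and all $j$ is finite. So, almost surely on $A$, for all large $j$ and all $N\le n$, fewer than $N$ members of each class are $x_N$-bad.

If $N$ members of a class have $\Theta>\lambda$, it follows that $\lambda\le Cx_N2^{-j/2}$. Equivalently, $N\le en\exp(-2^j\lambda^2/(6C^2))$. This proves $(\star)$ for large $j$.

Taking $N=1$ and using (6) gives the asserted convergence. It also shows that $Q$ is bounded on short intervals, and hence on all intervals by the monotonicity of $U$. The finitely many remaining $j$ are therefore covered by enlarging $C_0$. ∎

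## 3. Transfer to typical paths

Let $\omega$ be any path satisfying $(\star)$ for all $T$. Taking $\lambda$ so large that the right side of $(\star)$ is less than 1 gives
$$\Theta(J)\le C\sqrt{|J|\log(e/|J|)}\qquad(0<|J|\le1).\tag{7}$$
Integrating the tail in $(\star)$ gives
$$\sum_i\Theta(I_{j,i})^2\,1_{\{\Theta(I_{j,i})^2>x2^{-j}\}}\le C_0(x+C_0)e^{-x/C_0}.\tag{8}$$

By (7), the limit $L_t(u)=\lim_{a,b\to u}Q_t(a,b)$ exists uniformly on $[0,T]\times\mathbb R$. It vanishes off $\mathcal R$. It is continuous in $t$, because the jumps of $Q(a,b)$ have size $b-a$. Put $Z=L-\beta$. By the definition of $\Theta$,
$$\|L(u)-L(v)\|\le\Theta(J),\qquad\|Z(u)-Z(v)\|\le\Theta(J)\qquad(u,v\in J).\tag{9}$$
Thus $L$ is jointly continuous and satisfies A(b).

For even $i$, let $\theta_{j,i}$ be the symmetric tent function of height 1 supported on $I_{j,i}$, and put
$$m_{j,i}(t)=-\int\theta_{j,i}'(u)Z_t(u)\,du.$$
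This is the average of $Z_t$ over the right half of $I_{j,i}$ minus its average over the left half.

Call a path *good* if:

1. it satisfies $(\star)$ for every $T$;
2. $\sum_{i\text{ even}}m_{j,i}(t)^2\to\frac23\int L_t\,du$ as $j\to\infty$, locally uniformly in $t$;
3. $\int L_t\,du>0$ whenever the path is nonconstant on $[0,t]$.

**Proposition 3.** Typical paths are good.

*Proof.* Consider Brownian motion first. Condition 1 is Proposition 2, and condition 3 holds because $\int L_t\,du=t/2$.

By the stochastic Fubini theorem, $m_{j,i}=\int\theta_{j,i}(S)\,dS$. For even $i$ these martingales are orthogonal. The periodic function $\sum_{i\text{ even}}\theta_{j,i}^2$ has mean $1/3$. The occupation formula therefore gives $\sum_i\langle m_{j,i}\rangle_t\to\frac23\int L_t\,du$, locally uniformly. The inequalities of Doob and Burkholder–Davis–Gundy give
$$\mathbb E\Big\|\sum_i(m_{j,i}^2-\langle m_{j,i}\rangle)\Big\|^2\le C\,\mathbb E\sum_i\langle m_{j,i}\rangle_T^2\le CT2^{-j}\,\mathbb EL_T^*.$$
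This is summable in $j$, which proves condition 2 almost surely.

We now use Vovk's theorem [V, Theorem 3.1]. *Let $B$ be a measurable set of paths starting at 0. Suppose that $\omega\circ f\in B$ implies $\omega\in B$, for every continuous nondecreasing $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Then $\overline P(B)$ equals the Wiener measure of $B$.*

The set of good paths is measurable. Indeed, by inward and outward approximation, $\Theta(I_{j,i})$ can be computed from levels in $S_0+\mathbb Q$, and integer horizons and rational times suffice in conditions 1–3.

The crossing numbers, range, $\beta$ and $L$ of $\omega\circ f$ at time $t$ are those of $\omega$ at time $f(t)$. So $\omega\circ f$ is good whenever $\omega$ is. By Vovk's theorem, the paths that start at 0 and are not good form a null set.

Goodness is invariant under adding a constant to the path. Running the same strategies on $\omega-\omega(0)$ therefore covers all starting points at once. ∎

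**Lemma 4.** Let a good path be nonconstant on $[0,t]$. There is $c>0$ such that, for all large $j$, at least $c2^j$ even indices $i$ satisfy $|m_{j,i}(t)|\ge c2^{-j/2}$.

*Proof.* Take $T=t$ and $v=\frac23\int L_t\,du>0$. For large $j$, the sum of the $m_{j,i}(t)^2$ is at least $3v/4$. By (9), $|m_{j,i}(t)|\le\Theta(I_{j,i})$.

By (8), for a large fixed $x$, the terms exceeding $x2^{-j}$ contribute at most $v/4$. At most $C_02^j$ terms are nonzero, so those below $v2^{-j}/(4C_0)$ contribute at most $v/4$. At least $v2^j/(4x)$ terms must remain. ∎

Sections 4 and 5 are deterministic and apply to every good path.

## 4. Proof of Theorem A

The function $\psi$ is increasing, $\psi(x)\le x^2$, and $\psi(x+y)\le C(\psi(x)+\psi(y))$.

**Lemma 5.** Let $\mathcal J$ be a family of compact intervals with disjoint interiors and lengths in $(0,h]$, where $h\le1$. With $C$ independent of $\mathcal J$ and $h$,
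$$\#\{J\in\mathcal J:\Theta(J)>\lambda\}\le C\lambda^{-2}e^{-\lambda^2/(Ch)},\qquad\sum_{J\in\mathcal J}\psi(\Theta(J))\le C.$$

*Proof.* Discard the intervals that miss $\mathcal R$. The others have total length at most $|\mathcal R|+2$. Say that $J$ has level $j$ if $2^{-j-1}<|J|\le2^{-j}$. Each such $J$ lies in some $I_{j,i}$, and each $I_{j,i}$ contains at most four of them.

Put $x_j=2^j\lambda^2$. Every level that occurs has $x_j>\lambda^2/(2h)$. By $(\star)$, the count is at most
$$4C_0\lambda^{-2}e^{-\lambda^2/(4C_0h)}\sum_{j\in\mathbb Z}x_je^{-x_j/(2C_0)}.$$
The last sum is bounded uniformly in $\lambda$, which proves the first claim.

For the second claim, put $\lambda_j^2=2C_02^{-j}\log(j+2)$. Then $\psi(\lambda_j)\le C2^{-j}$. An interval of level $j$ with $\Theta(J)\le\lambda_j$ thus contributes at most $C|J|$. By (8), the other intervals of level $j$ contribute at most $C(j+2)^{-2}\log(j+2)$ in total. Both contributions are summable. ∎

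*Proof of Theorem A.* Part (b) was proved in Section 3. Put $D=L^G-L=Z^G-Z$.

**The uniform rate.** Let $a<b$ be consecutive points of $G$, and let $u\in(a,b]$. Call $J(u)=[a,b]$ the cell of $u$. Each completed step $a\to b$ contributes $b-u$ to $L^G_t(u)$, and each completed step $b\to a$ contributes $u-a$. The numbers of these two kinds of step differ by at most one. The initial step and the final incomplete step contribute at most $b-a$ each. So $\|L^G(u)-Q(a,b)\|\le3(b-a)$, and therefore
$$\|D(u)\|\le\Theta(J(u)).\tag{10}$$
If the cell misses $\mathcal R$, both sides vanish. Together with (7), this proves the first bound in (a).

**Estimate (1).** Let $u_0<\dots<u_n$. There are two kinds of increment.

* If $[u_{i-1},u_i)$ misses $G\cup\{S_0\}$, then $u_i-u_{i-1}\le h$ and $Z^G(u_i)=Z^G(u_{i-1})$. By (9), $\|D(u_i)-D(u_{i-1})\|\le\Theta([u_{i-1},u_i])$.
* Otherwise, (10) bounds the increment by $\Theta(J(u_{i-1}))+\Theta(J(u_i))$. A given cell occurs in at most three such increments: one entering it, one leaving it and one containing $S_0$.

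Apply Lemma 5 to the intervals of the first kind and, separately, to the cells. This gives (1) and $V_\psi(D)\le C$. The second bound in (a) follows from
$$\|D\|_{p\text{-var}}^p\le\int_0^\infty p\lambda^{p-1}N_\lambda(D)\,d\lambda\le C_p\,h^{p/2-1}.$$

**Part (c).** For increments of $L$ over intervals of length at most 1, use (9) and Lemma 5 with $h=1$. At most $|\mathcal R|+2$ longer intervals meet $\mathcal R$, and $L$ is bounded. This proves (c) for $L$, and the same argument proves it for $Z$. Since $N_{2\lambda}(F+F')\le N_\lambda(F)+N_\lambda(F')$, the bounds for $D$ give (c) for $L^G=L+D$, and also for $Z^G=Z+D$.

**Part (d).** By Lemma 4, at least $c2^j$ of the intervals $I_{j,i}$ with $i$ even contain interior points $u<v$ with $|Z_t(v)-Z_t(u)|\ge c2^{-j/2}$. The corresponding increments of $L_t$ are at least $c2^{-j/2}-2^{1-j}$ in absolute value. This proves the first claim. For $G=S_0+2^{1-j}\mathbb Z$ we have $Z^G_t(v)=Z^G_t(u)$. Hence $\|D_t\|^p_{p\text{-var}}\ge c2^j(c2^{-j/2})^p$, which proves the second. ∎

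**The remaining bounds are also optimal.** Every $\overline P$-null set is Wiener-null, so it suffices to consider Brownian motion. The sup-norm rate is optimal by [K]. Let $\tau$ be the hitting time of 1. By the Ray–Knight theorem, $x\mapsto2L_\tau(1-x)$ is a two-dimensional squared Bessel process on $[0,1]$. It is therefore a linear drift plus a Brownian motion run with a $C^1$ clock whose derivative is positive on $(0,1]$. Lévy's modulus of continuity shows that A(b) cannot be improved. Taylor's theorem [T] states that the limiting $\psi$-variation of Brownian motion over fine partitions is positive. So $\psi$ cannot be replaced in A(c) by any $\tilde\psi$ with $\tilde\psi/\psi\to\infty$ at 0.

## 5. Proof of Theorem B

We approximate by step functions, in the tradition of Young integration; compare [Lo].

**Step functions.** If $N_\lambda(F)\le C\lambda^{-2}$, then the $k$-th largest increment of $F$ along any increasing sequence is at most $\sqrt{C/k}$. Any $N$ consecutive increments therefore sum to at most $2\sqrt{CN}$. This applies to $L$, $Z$ and $Z^G$.

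Let $s=\sum_{i=1}^Nc_i1_{J_i}$, where the $J_i$ partition $\mathbb R$ into intervals, with singletons allowed. Since $Z_t$ is constant on each side of $\mathcal R$, we can define
$$R_t(s)=\sum_ic_i\big(Z_t(\sup J_i)-Z_t(\inf J_i)\big).$$
Formula (2) holds for $s$, because $Z=L-\beta$ and $\int s\,d\beta_t=-\int_{S_0}^{S_t}s\,du$.

On $[0,T]$ we have $R^G(1_{(-\infty,u)})=Z^G(u)$, and $R^G(1_{(-\infty,u]})=Z^G(u+\eta)$ for all small $\eta>0$. So the $R^G(1_{J_i})$ are consecutive increments of $Z^G$, and the matching increments of $Z$ tend to $R(1_{J_i})$ as $\eta\downarrow0$. Using also A(a) and Hölder's inequality, we obtain
$$\|R^G(s)\|+\|R(s)\|\le C\|s\|_\infty\sqrt N,\qquad \|R^G(s)-R(s)\|\le C_p\|s\|_\infty N^{1-1/p}h^{1/2-1/p}.\tag{11}$$
Every Riemann–Stieltjes sum for $\int s\,dL_t$ is also bounded by $C\|s\|_\infty\sqrt N$. To see this, group the terms whose tags lie in the same $J_i$.

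**Part (a).** The hypothesis implies that $N_\lambda(g)$ is finite for all $\lambda>0$ and zero for large $\lambda$. The function $\nu(x)=N_\lambda(g|_{(-\infty,x]})$ is nondecreasing. If $x<y$ and $|g(y)-g(x)|>\lambda$, then $\nu(y)>\nu(x)$. So the level sets of $\nu$ split $\mathbb R$ into at most $N_\lambda(g)+1$ intervals, on each of which $g$ oscillates by at most $\lambda$.

Taking $\lambda=2^{-k}$ gives a step function $g_k$ with $\|g-g_k\|_\infty\le2^{-k}$. Choose $k_0$ with $N_{2^{-k_0}}(g)=0$, so that $g_{k_0}$ is constant. Then
$$g=g_{k_0}+\sum_{k>k_0}s_k,\qquad s_k=g_k-g_{k-1},\qquad\|s_k\|_\infty\le3\cdot2^{-k}.$$
The function $s_k$ has at most $n_k=2N_{2^{-k}}(g)+1$ pieces. By hypothesis, $\sum_{k>k_0}2^{-k}\sqrt{n_k}<\infty$.

Put $R(g)=R(g_{k_0})+\sum_kR(s_k)$. By (11) and dominated convergence for series, $\|R^G(g)-R(g)\|\to0$ as $h\to0$. The same domination shows that the Riemann–Stieltjes sums of $g$ against $L_t$ converge to $\sum_k\int s_k\,dL_t$. Summing (2) over the step functions proves (2) for $g$.

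**Part (b).** Normalize $\|g\|_{q\text{-var}}=1$. We may then take $k_0=0$, and $n_k\le3\cdot2^{kq}$. Choose $p>2$ with $q(1-1/p)>1$. By (11),
$$\|R^G(g)-R(g)\|\le C\sum_{2^{kq}\le1/h}2^{-k+kq(1-1/p)}h^{1/2-1/p}+C\sum_{2^{kq}>1/h}2^{-k+kq/2}\le C_q\,h^{1/q-1/2}.$$

For optimality, let the path be nonconstant on $[0,t]$, and put
$$\gamma_j=\sum_{i\text{ even}}\operatorname{sgn}(m_{j,i}(t))\,\theta_{j,i},\qquad\operatorname{sgn}0=0.$$
These functions are supported in one compact interval $J_0$. By (2) and integration by parts, $R_t(\theta_{j,i})=m_{j,i}(t)$. By Lemma 4 there is $j_0$ such that, for $j\ge j_0$,
$$R_t(\gamma_j)\ge c2^{j/2},\qquad|\gamma_j(u)-\gamma_j(v)|\le2\min(1,2^j|u-v|).\tag{12}$$
In particular $\|\gamma_j\|_{q\text{-var}}\le C2^{j/q}$. On the other hand, $\gamma_j$ vanishes on $G=S_0+2^{1-j}\mathbb Z$, so $R^G_t(\gamma_j)=0$. Hence the order $h^{1/q-1/2}$ is attained.

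**Part (c).** We have $N_\lambda(g)\le V_\Phi(g)/\Phi(\lambda)$, and this forces $N_\lambda(g)=0$ for large $\lambda$. So (3) implies the hypothesis of (a).

Now suppose that (3) fails. Let $\varphi=\Phi^{-1}$, which is concave. By Fubini's theorem,
$$\int_0^1\varphi(s)s^{-3/2}ds=2\int_0^{\varphi(1)}\big(\Phi(x)^{-1/2}-1\big)dx=\infty.$$
For $j\ge0$, let $d_j$ be the slope of the chord of $\varphi$ over $[2^{-j-1},2^{-j}]$. Put $d_{-1}=0$ and $a_j=(d_j-d_{j-1})2^{-j}\ge0$. Comparing slopes shows that
$$\tilde\varphi(s)=\sum_{j\ge0}a_j\min(1,2^js)$$
interpolates $\varphi$ linearly between the points $2^{-j}$ and is constant on $[1,\infty)$. Thus $\tilde\varphi\le\varphi$ everywhere, and $\tilde\varphi\ge\varphi/2$ on $[0,1]$. Since $\int_0^\infty\min(1,2^js)s^{-3/2}ds=4\cdot2^{j/2}$, we conclude that $\sum_ja_j2^{j/2}=\infty$.

Let $X$ be the Banach space of continuous functions vanishing outside $J_0$ for which the norm
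$$\|g\|_X=\sup_{u\ne v}\frac{|g(u)-g(v)|}{\varphi(|u-v|)}$$
is finite. Every $g$ in its unit ball has $V_\Phi(g)\le|J_0|$. Each $R^{G_n}_t$ is a continuous linear functional on $X$.

Suppose that $(R^{G_n}_t(g))_n$ were bounded for every $g$ in the unit ball. By the Banach–Steinhaus theorem and (a), we would have $|R_t(g)|\le C\|g\|_X$ for all Lipschitz $g\in X$. But by (12), the Lipschitz functions $g^{(k)}=\sum_{j=j_0}^ka_j\gamma_j$ satisfy
$$\|g^{(k)}\|_X\le2,\qquad R_t(g^{(k)})\ge c\sum_{j=j_0}^ka_j2^{j/2}\to\infty.$$
This contradiction completes the proof. ∎

## 6. Proof of Theorem C

We omit the index $n$. Note that $\ell\ge1$ and $\delta\ell\le1$.

### Part (a)

**An exponential inequality.** We use a variant of the pathwise Hoeffding inequality of [V]. Let $\sigma=(\sigma_l)$ be the Lebesgue partition of $\delta\mathbb Z$. Let $Y$ be the gain process of a simple strategy whose position $\xi\in[-1,1]$ changes only at times in $\pi\cup\sigma$.

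During $[\sigma_l,\sigma_{l+1})$, all trades occur at the price $S_{\sigma_l}$. Hence $Y_t-Y_{\sigma_l}=\xi_t(S_t-S_{\sigma_l})$ there. In particular, $\Delta_l(t)=Y_{\sigma_{l+1}\wedge t}-Y_{\sigma_l\wedge t}$ satisfies $|\Delta_l(t)|\le\delta$. Put $[Y]_t=\sum_l\Delta_l(t)^2$.

For $0<\mu\le1/(2\delta)$, the product $W_t=\prod_l(1+\mu\Delta_l(t))$ is a nonnegative simple capital process starting at 1. Its position is $\mu W_{\sigma_l}\xi$. Use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, and stop when $W$ reaches $e^x$. This gives
$$\overline P\big(Y_t\ge x/\mu+\mu[Y]_t\text{ for some }t\big)\le e^{-x}.\tag{13}$$

**Localization.** By countable subadditivity, we may fix integers $T,K$ and consider only good paths with $\|S\|<K-1$ and $\sup_{a<b}Q_T(a,b)\le K$. At most $2K/\delta+2$ steps of $\sigma$ start from any given tick by time $T$.

Let $\Gamma=\delta\mathbb Z\cap[-K,K]$, so that $\#\Gamma\le3K/\delta$. For $u\in\mathbb R$, let $\bar u$ be the least point of $\Gamma$ that is at least $u$, or $\max\Gamma$ if there is none. Only the initial step contributes to $Z^\pi_t(u)-Z^\pi_t(\bar u)$. As a function of $u$, this difference is bounded by $h$ and has total variation at most $2h$. The same holds for $\sigma$.

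**The uniform bound.** For $u\in\Gamma$, take $Y=\pm(Z^\pi(u)-Z^\sigma(u))$. Its position vanishes during the $l$-th step of $\sigma$ unless $|S_{\sigma_l}-u|\le2h$. So $[Y]_t\le Ch$ for $t\le T$.

Apply (13) with $\mu=\frac12\sqrt{\ell/h}$ and $x=3\ell$. Outside a set of outer measure at most $6K\delta^2$,
$$\sup_u\|Z^\pi(u)-Z^\sigma(u)\|\le C\sqrt{h\ell}.$$
Since $\sum_n\delta_n^2<\infty$, this holds for all large $n$ for typical paths. Theorem A(a) for the grid $\delta\mathbb Z$ now gives the first claim.

**The variation bound.** Given $u_0<\dots<u_N$ in $\Gamma$ and a choice of signs, take $Y=\sum_i\pm(Z^\pi(u_i)-Z^\pi(u_{i-1}))$. Its position lies in $[-1,1]$, and $[Y]_t\le C$ for $t\le T$. For each $N$ there are at most $2^N(3K/\delta)^{N+1}\le e^{C_1N\ell}$ such processes.

Apply (13) with $\mu=\sqrt{N\ell/(12K)}\le1/(2\delta)$ and $x=(C_1+2)N\ell$. The exceptional sets have total outer measure at most $\sum_{N\ge1}\delta^{2N}\le2\delta^2$. So, for typical paths, all large $n$ and all $t\le T$, the absolute values of any $N$ consecutive increments of $Z^\pi_t$ sum to at most $C\sqrt{N\ell}$. The rounding $u\mapsto\bar u$ extends this to arbitrary real levels. The same bound holds for $Z_t$, by Section 5.

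The $k$ largest increments along a sequence are among at most $2k$ consecutive increments along a subsequence. Combining this with the uniform bound, the $k$-th largest increment of $L^\pi_t-L_t$ is at most $C\sqrt\ell\,\min(h^{1/2},k^{-1/2})$. The sum of the $p$-th powers is at most $C_p\ell^{p/2}h^{p/2-1}$, as claimed.

### Parts (b) and (c)

The construction adapts the binary search which shows that threshold functions cannot be learned online [Li]; see also [RST].

**The partition.** If $h<12\delta$, use the Lebesgue partition of $\delta\mathbb Z$. Otherwise choose an integer $d\ge2$ such that $w=2^d\delta\in(h/6,h/3]$.

Each site $k\in\mathbb Z$ carries a *window*, initially $[2kw,(2k+1)w]$. Its *trigger* is the midpoint of its current window. First wait until the price is at a trigger. From site $k$, the next partition time is the first time the price hits the current trigger of site $k-1$ or site $k+1$. At that time, update the window of site $k$:

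* keep its **lower** half if the move was upwards;
* keep its **upper** half if the move was downwards.

After $d-1$ halvings, a window is no longer changed. All triggers lie in $\delta\mathbb Z$, and the distance between adjacent triggers is between $w$ and $3w\le h$. This defines an $(h,\delta)$-partition $\pi$.

**Levels that the partition misses.** Suppose that at most $d-1$ departures from each site are completed by time $t$. Let $O(t)$ be the union of the interiors of the windows at time $t$. This open set meets every interval of length $h$. We claim that
$$L^\pi_s(u)\le3h\qquad(s\le t,\ u\in O(t)).\tag{14}$$
Let $u$ lie in the interior of the window of site $k$. By the halving rule, every completed departure from $k$ moved away from $u$, so it contributes nothing. The $r$-th arrival at $k$ follows at least $r-1$ halvings, so it contributes at most $w2^{-r}$. Moves between other sites do not cross $u$. The initial step and the final incomplete step contribute at most $h$ each. This proves (14).

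**Counting departures.** Every departure from a site crosses one of the two adjacent gaps between the initial windows. These gaps have length $w$. Put $L_t^*=\sup_uL_t(u)$. For a good path, $Q\to L$ uniformly. So the number of departures from any site by time $t$ is at most $(2L^*_t+o(1))/w$, uniformly over the sites.

Fix $\kappa>0$ and consider large $n$ with $h\ell\ge\kappa$. Since $h\log(1/h)\to0$, we have $h\ge12\delta$ and
$$w(d-1)\ge\tfrac h6\log\tfrac h{12\delta}\ge\tfrac\kappa6-o(1).$$
Hence (14) holds for all such large $n$, provided that $L_t^*<\kappa/12$.

For (b), choose $\kappa>0$ with $h_n\ell_n\ge\kappa$ infinitely often. If the path is nonconstant on $[0,T]$, then $L^*_T>0$. By continuity, there is $t\le T$ with $0<L_t^*<\kappa/12$. Apply (14) at a point within $h_n$ of a maximizer of $L_t$. This gives
$$\limsup_n\,\sup_u|L_t^{\pi_n}(u)-L_t(u)|\ge L_t^*>0.$$

For (c), estimate (14) holds for every integer $t$ and all $n\ge n_0(t)$. Each set $\bigcup_{n\ge m}O_n(t)$ is open and dense. Therefore
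$$\bigcap_{t\in\mathbb N}\ \bigcap_{m\ge n_0(t)}\ \bigcup_{n\ge m}O_n(t)$$
is residual. At each of its points $u$, we have $\liminf_nL^{\pi_n}_s(u)=0$ for all $s$. The argument applies unchanged to any subsequence. ∎
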